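\documentclass[reqno,twoside,a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\WA}{\mathfrak A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 $-$ #2.}\par\smallskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
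\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Band edges for operator coefficients]{Band edge behaviour
of difference equations with operator coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 39A70, 47A40, 47B36.}

\begin{abstract}
We study Jacobi operators on the line whose coefficients act on a
Hilbert space of arbitrary dimension and have a finite first moment.
The scattering matrix always has strong limits at the band edges, and these
are norm limits if and only if the Wronskian of the Jost solutions has closed
range. We give a necessary and sufficient condition for the spectrum to
accumulate at a band edge and, for compact perturbations, the asymptotics of
the eigenvalues. We also prove the $t^{-1/3}$ dispersive estimate with no
assumption at the band edges.
\end{abstract}

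\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Statement of the problem}
Let $\mathscr B(H)$ be the algebra of bounded operators on a separable
Hilbert space $H$. Throughout, \emph{invertible} means bijective with bounded
inverse. Given self-adjoint $A_n,B_n\in\mathscr B(H)$, $n\in\Z$, with every
$A_n$ invertible, put
\begin{equation*}
 (\tau u)_n:=A_{n-1}u_{n-1}+B_nu_n+A_nu_{n+1},
 \qquad q_n:=\|I-A_n\|+\|B_n\|.
\end{equation*}

\begin{definition}
For $k\geq0$, the \emph{$k$-th moment condition} is
$\sum_n(1+|n|)^kq_n<\infty$. We speak of the \emph{compact case} if all
$A_n-I$ and $B_n$ are compact.
\end{definition}

The first moment condition is assumed everywhere except in
Example~\ref{ex:sparse}. Compactness is assumed only where we say so. The
expression $\tau$ defines a bounded self-adjoint operator $\J$ on
$\HH:=\ell^2(\Z,H)$, which we call $\J_0$ when $A_n\equiv I$ and $B_n\equiv0$.

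For $0<|z|\le1$ and $\lambda(z):=z+z^{-1}$, the \emph{Jost solutions}
$U^\pm(z)$ are the $\mathscr B(H)$-valued solutions of $\tau U=\lambda(z)U$ with
\begin{equation}\label{eq:jost}
 U_n^\pm(z)=z^{\pm n}(I+o(1)),\qquad n\to\pm\infty.
\end{equation}
With $W_n(U,V):=U_{n-1}A_{n-1}V_n-U_nA_{n-1}V_{n-1}$, their \emph{Wronskian}
\begin{equation*}
 \W(z):=W_n\big(U^+(\bar z)^*,U^-(z)\big)
\end{equation*}
is independent of $n$. Let $\T$ be the unit circle. For
$z\in\T\setminus\{\pm1\}$ the \emph{scattering matrix} $\mathtt S(z)$ is
determined by
\begin{equation}\label{eq:S}
 \big[U^-(z^{-1}),\,U^+(z^{-1})\big]=\big[U^+(z),\,U^-(z)\big]\,\mathtt S(z),
 \qquad
 \mathtt S=\begin{bmatrix}T_+&-R_+\\-R_-&T_-\end{bmatrix},
\end{equation}
see Proposition~\ref{prop:S} and, for conventions, Appendix~\ref{app}.
The problem is to describe $\mathtt S(z)$ near $z=\pm1$ and the spectrum of
$\J$ near the corresponding \emph{band edges} $\lambda=\pm2$.

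\subsection{Historical background on the band edge problem}
For $\dim H=1$ the first moment condition implies that the discrete spectrum
is finite, see Guseinov \cite{Gus} and Teschl \cite{Tes}. Under the same
condition, Egorova, Kopylova and Teschl \cite{EKT} proved for $A_n\equiv1$
that $\mathtt S$ has an absolutely convergent Fourier series, and deduced
dispersive decay at the rate $t^{-1/3}$. General scalar coefficients are
treated in \cite{EHT}. For the Schr\"odinger equation on $\mathbb R$,
continuity at the threshold under a first moment condition is proved by Klaus
\cite{Kla}.

For $\dim H<\infty$, $A_n\equiv I$ and a finite first moment, the band edge
limits of $\mathtt S$ were found by Ballesteros, Franco, Garro and
Schulz-Baldes \cite{BFGS}. Finiteness of the point spectrum and a Levinson
theorem are proved in \cite{BFNS}. Recently Ballesteros, Franco, Gil and
Naumkin \cite{BFGN} obtained the $t^{-1/3}$ estimate in this setting, for
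potentials satisfying a genericity assumption.

For $\dim H=\infty$ the strongest band edge results known to us are those of
Sher, Silva, Vertman and Winklmeier \cite{SSVW}, our starting point.
Assuming that $\W(1)$ and $\W(-1)$ have closed range, they show that
\begin{itemize}
\item $\mathtt S$ extends norm continuously to $\T$ under the \emph{second}
moment condition \cite[Theorem 1.4]{SSVW};
\item in the compact case, the discrete spectrum is finite under the
\emph{third} moment condition \cite[Theorem 1.5]{SSVW}.
\end{itemize}
In the compact case $\W(\pm1)$ is compact, so that closed range means finite
rank. We lower both moment conditions to the first, and we determine what
happens when the range is not closed.

\subsection{Statements of the main results}
From now on $z_0\in\{1,-1\}$.

\subsubsection*{\underline{I. Limits of the scattering matrix}}\ \medskip

\noindent For every bounded $H$-valued solution of $\tau u=2z_0u$ the limits
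$u_{\pm\infty}:=\lim_{n\to\pm\infty}z_0^nu_n$ exist, and the pairs
$(u_{+\infty},u_{-\infty})$ form a closed subspace $\mathcal N(z_0)$ of
$H\oplus H$ (Lemma~\ref{lem:kernel}). Let $\Pi(z_0)$ be the orthogonal
projection onto it.

\begin{theorem}\label{thm:S}
Assume the first moment condition.
\begin{enumerate}
\item As $z\to z_0$ in $\T$, the matrix $\mathtt S(z)$ converges strongly.
The entries of the limit $\mathtt S(z_0)$ are given by
\[
 \begin{bmatrix}R_+(z_0)&T_+(z_0)\\T_-(z_0)&R_-(z_0)\end{bmatrix}
 =2\Pi(z_0)-I.
\]
\item In the operator norm,
\[
 \lim_{z\to z_0}\|\mathtt S(z)-\mathtt S(z_0)\|=
 \begin{cases}0&\text{if $\W(z_0)$ has closed range,}\\
 2&\text{otherwise.}\end{cases}
\]
\item One has $\mathtt S(z)=\sum_{k\in\Z}\mathtt S_kz^k$ with
$\sum_k\|\mathtt S_k\|<\infty$ if and only if both $\W(1)$ and $\W(-1)$ have
closed range.
\end{enumerate}
\end{theorem}

Thus the closed range hypothesis of \cite[Theorem 1.4]{SSVW} is necessary,
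while the second moment is not. The exponent $1$ is optimal: in
Example~\ref{ex:sparse} all moments of order $k<1$ are finite and the limit in
(1) does not exist.

\subsubsection*{\underline{II. A criterion for accumulation of the spectrum}}\ \medskip

\noindent Fix any integer $N\ge 1$ which is large enough for \eqref{eq:N} to
hold, and define
\begin{equation}\label{eq:Theta}
 \Theta(z_0):=-z_0\,\W(z_0)^*\,U_N^+(z_0)^{-1}U_N^-(z_0)\in\mathscr B(H).
\end{equation}
This operator is self-adjoint, see \eqref{eq:ThetaF}.

\begin{theorem}\label{thm:acc}
Under the first moment condition the following are equivalent.
\begin{enumerate}[label={(\alph*)}]
\item The set $\sigma(\J)\setminus[-2,2]$ does not accumulate at $2z_0$.
\item There is $c>0$ such that $\Theta(z_0)\le c\,\W(z_0)^*\W(z_0)$.
\end{enumerate}
Both hold if $\W(z_0)$ has closed range.
\end{theorem}

The last sentence gives \cite[Theorem 1.5]{SSVW} with the first moment in
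place of the third. Here closed range is not necessary, see
Example~\ref{ex:bond}.

\subsubsection*{\underline{III. Asymptotics of the eigenvalues}}\ \medskip

\noindent In the compact case $\Theta(z_0)$ is compact, and the spectrum of $\J$
outside $[-2,2]$ is discrete by Weyl's theorem. Let
$\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $z_0\J$ in $(2,\infty)$
and $\mu_1\ge\mu_2\ge\dots$ the positive eigenvalues of $\Theta(z_0)$, both
repeated according to multiplicity.

\begin{theorem}\label{thm:asym}
Assume the first moment condition and the compact case. There are finitely
many $\lambda_j$ if and only if there are finitely many $\mu_j$. If there are
infinitely many, then for some integer $j_0\ge0$
\[
 \lambda_{j+j_0}-2=\tfrac14\,\mu_j^2\,(1+o(1)),\qquad j\to\infty.
\]
In particular $\lambda_{j+j_0}-2=O(s_j^2)$, where $s_j$ are the singular values
of $\W(z_0)$.
\end{theorem}

No regularity of the sequence $\mu_j$ is required. The formula resembles the
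weak coupling law of Simon \cite{Sim} and the effective Hamiltonians used
for magnetic Schr\"odinger operators \cite{Rai}.

\subsubsection*{\underline{IV. Dispersive decay}}\ \medskip

\begin{theorem}\label{thm:disp}
Assume the first moment condition. Then the part of $\J$ in $[-2,2]$ is purely
absolutely continuous, and
\[
 \big\|e^{-it\J}\mathbf 1_{[-2,2]}(\J)\big\|_{\ell^1(\Z,H)\to\ell^\infty(\Z,H)}
 \le C(1+|t|)^{-1/3},\qquad t\in\mathbb R.
\]
\end{theorem}

This removes the genericity assumption of \cite{BFGN}, and it allows
$A_n\ne I$ and $\dim H=\infty$. The scalar proof in \cite{EKT} uses the
summability of the Fourier coefficients of $\mathtt S$, which can fail here by
Theorem~\ref{thm:S}. Proposition~\ref{prop:symbol} takes its place.

All four theorems come from one construction. We reduce $\lambda-\J$ to the
interval $[-N,N]$. The reduced operator is differentiable at $z=\pm1$ under the
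first moment condition, although the Jost solutions need not be. Its
linearization is then treated by the spectral theorem, for which closed range
plays no role.

\section{Jost solutions and Weyl functions in the Wiener algebra}

\begin{notation*}
The \emph{Wiener algebra} $\WA$ consists of the operator-valued functions
$f(z)=\sum_{k\in\Z}f_kz^k$ on $\T$ with $\|f\|_\WA:=\sum_k\|f_k\|<\infty$.
Those with $f_k=0$ for $k<0$ form $\WA_+$; they extend continuously to
$|z|\le1$ and holomorphically to $|z|<1$. The symbols $o$ and $O$ refer to the
operator norm. We write $a\asymp b$ if $C^{-1}a\le b\le Ca$.
\end{notation*}

\begin{remark}\label{rem:sym}
We use two symmetries. The reflection $(A_n,B_n)\mapsto(A_{-n-1},B_{-n})$
exchanges $U^+_n$ and $U^-_{-n}$. The substitution $B_n\mapsto-B_n$ produces an
operator unitarily equivalent to $-\J$, with Jost solutions
$(-1)^nU_n^\pm(-z)$, Wronskian $-\W(-z)$ and scattering matrix $\mathtt S(-z)$.
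It exchanges $\Theta(1)$ with $\Theta(-1)$ and $\mathcal N(1)$ with
$\mathcal N(-1)$. Hence it suffices to study $z_0=1$.
\end{remark}

\subsection{The Jost solutions}
The Jost solutions are constructed in \cite[Theorem 3.1]{SSVW}. We also need a
bound on their variation in $n$, so we include the classical Volterra argument.

\begin{proposition}\label{prop:jost}
There are solutions $U^\pm_n(z)=z^{\pm n}f_n^\pm(z)$ of $\tau U=\lambda(z)U$
with $f_n^\pm\in\WA_+$ and
\[
 \lim_{n\to\pm\infty}\|f^\pm_n-I\|_\WA=0,\qquad
 \sum_{\pm n\ge0}\|f^\pm_{n+1}-f^\pm_n\|_\WA<\infty .
\]
In the compact case every $U^\pm_n(1)-I$ is compact.
\end{proposition}

\begin{proof}
By reflection we consider only $U^+$. Since $\sum q_n<\infty$, the products
$C_n:=A_n^{-1}A_{n+1}^{-1}\cdots$ converge to invertible operators, with
$C_n\to I$ as $n\to\infty$ and $C_{n+1}=A_nC_n$. In particular
$\sum_{n\geq0}\|C_{n+1}-C_n\|<\infty$. For $f_n^+=C_nY_n$ the equation becomes
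\begin{equation}\label{eq:Y}
\begin{split}
 &Y_{n-1}-Y_n=z^2(Y_n-Y_{n+1})-h_n,\\
 &h_n:=z\,C_n^{-1}B_nC_nY_n+z^2\,C_n^{-1}(A_n^2-I)C_nY_{n+1}.
\end{split}
\end{equation}
Consider the equation
\[
 Y_n=I-\sum_{p>n}\big(1+z^2+\dots+z^{2(p-n-1)}\big)h_p,\qquad n\ge n_0\geq 0.
\]
The polynomial in brackets has $\WA$-norm $p-n\le p$. For large $n_0$ the right
hand side is therefore a contraction on the bounded sequences in $\WA_+$. Its
fixed point satisfies $\|h_p\|_\WA\le Cq_p$, $\|Y_n-I\|_\WA\le C\sum_{p>n}pq_p$
and
\[
 Y_n-Y_{n+1}=-\sum_{p>n}z^{2(p-n-1)}h_p .
\]
This gives \eqref{eq:Y} for $n>n_0$, as well as
$\sum_{n\geq n_0}\|Y_n-Y_{n+1}\|_\WA\le C\sum_{p>0}pq_p$. For $n<n_0$ we define
$Y_n\in\WA_+$ by \eqref{eq:Y}. In the compact case $C_n-I$ and $h_n(z)$ are
compact, and hence so is $Y_n(z)-I$.
\end{proof}

We now fix $N\ge1$ such that
\begin{equation}\label{eq:N}
 \|f_n^\pm-I\|_\WA\le\tfrac12\quad\text{for }\pm n\ge N,\qquad
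 \sum_{|n|\ge N}2(1+|n|)q_n\le1 .
\end{equation}
Then $f^\pm_{\pm N}$ is invertible in $\WA_+$.

If $\tau U=\bar\lambda U$ and $V$ is any sequence of vectors or operators,
expanding both sides verifies Green's formula
\begin{equation}\label{eq:green}
 W_{n+1}(U^*,V)-W_n(U^*,V)=U_n^*\big((\tau-\lambda)V\big)_n .
\end{equation}
We omit the index of a constant Wronskian. Letting $n\to\pm\infty$ gives
\begin{equation}\label{eq:wr}
\begin{aligned}
 W(U^\pm(\bar z)^*,U^\pm(z))&=0, && 0<|z|\le1,\\
 W(U^\pm(z)^*,U^\pm(z))&=\pm(z-\bar z)I, && z\in\T.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:zero}
Let $u$ be an $H$-valued solution of $\tau u=\lambda(z)u$, $0<|z|\le1$, and fix
a sign. If $W(U^\pm(\bar z)^*,u)=0$, then $u=U^\pm(z)x$ for some $x\in H$.
If $z=1$ and $u$ is bounded, this applies with both signs.
\end{lemma}

\begin{proof}
Take the upper sign. By \eqref{eq:wr} we may subtract $U^+(z)x$ and assume
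$u_N=0$. Then $U_N^+(\bar z)^*A_Nu_{N+1}=0$, so $u_{N+1}=0$ and $u=0$. If $z=1$
and $u$ is bounded, the constant $W_{n+1}(U^+(1)^*,u)$ equals
$u_{n+1}-u_n+o(1)$ as $n\to\infty$. Boundedness forces it to vanish.
\end{proof}

In particular \eqref{eq:jost} determines the Jost solutions uniquely.

\subsection{The Weyl functions}
For $0<|z|\le1$ set
\[
 M_+(z):=A_NU^+_{N+1}(z)U^+_N(z)^{-1},\qquad
 M_-(z):=A_{-N-1}U^-_{-N-1}(z)U^-_{-N}(z)^{-1}.
\]
The identities \eqref{eq:wr} say that $M_\pm(z)^*=M_\pm(\bar z)$ and
\begin{equation}\label{eq:imM}
 M_\pm(z)-M_\pm(\bar z)=(z-\bar z)\big(U^\pm_{\pm N}(z)U^\pm_{\pm N}(z)^*\big)^{-1},
 \qquad z\in\T.
\end{equation}
The next lemma is the reason why one moment suffices. The idea of comparing
$U^\pm(z)$ with the solution at the band edge is taken from the
finite-dimensional theory, see \cite{Kla,EKT,EHT,BFGS}.

\begin{lemma}\label{lem:weyl}
There are $g_\pm\in\WA_+$ such that
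\[
 M_\pm(z)=M_\pm(1)-(1-z)g_\pm(z),\qquad
 g_\pm(1)=\big(U^\pm_{\pm N}(1)U^\pm_{\pm N}(1)^*\big)^{-1}.
\]
\end{lemma}

\begin{proof}
We take the upper sign and drop it. Let $X_n(z):=f_n(1)^*f_n(z)$ and
\[
 \Phi(z):=X_{N+1}(z)+\sum_{n>N}z^{n-N}\big(X_{n+1}(z)-X_n(z)\big).
\]
By Proposition~\ref{prop:jost} the series converges in $\WA_+$, and
$\Phi(1)=\lim_nX_n(1)=I$. For $0<|z|<1$ we sum \eqref{eq:green} over $n>N$, use
$\lambda(z)-2=(1-z)^2/z$, and then sum by parts:
\[
 W_{N+1}(U(1)^*,U(z))=-(1-z)^2\sum_{n>N}z^{n-1}X_n(z)=-(1-z)z^N\Phi(z).
\]
The left hand side equals $U_N(1)^*(M(z)-M(1))U_N(z)$. This proves the claim with
$g:=(f_N(1)^*)^{-1}\Phi f_N^{-1}$ for $|z|<1$, and on $\T$ by continuity.
\end{proof}

We call a function \emph{locally in $\WA$ at $z_1\in\T$} if it agrees near $z_1$
with an element of $\WA$. The following is Wiener's classical localization
lemma; see \cite{BP} for noncommutative coefficients.

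\begin{lemma}\label{lem:wiener}
If $E\in\WA$ and $E(z_1)$ is invertible, then $E^{-1}$ is locally in $\WA$ at $z_1$.
\end{lemma}

\begin{proof}
Let $\chi_\eta(z_1e^{i\theta}):=\chi(\theta/\eta)$, where
$\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. The scalar inequality
$\|f\|_\WA\le C(\|f\|_{L^2}+\|f\|_{L^2}^{1/2}\|f'\|_{L^2}^{1/2})$ gives
$\|\chi_\eta\|_\WA=O(1)$ and, for fixed $k$,
$\|\chi_\eta\cdot(z^k-z_1^k)\|_\WA=O(\eta)$ as $\eta\to0$. By dominated
convergence $\|\chi_\eta\cdot(E-E(z_1))\|_\WA\to0$. For small $\eta$ the function
$E(z_1)+\chi_\eta\cdot(E-E(z_1))$ is thus invertible in $\WA$, and it equals $E$
near $z_1$.
\end{proof}

\section{Reduction to a finite interval and the threshold operator}

\subsection{The reduced operator}
Let $\HH_N:=\ell^2(\{-N,\dots,N\},H)$, let $\J_N$ be the compression of $\J$ to
$\HH_N$, and let $\iota_\pm:H\to\HH_N$ be the embeddings at the sites $\pm N$.
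For $0<|z|\le1$ define
\begin{align*}
 F(z)&:=\lambda(z)-\J_N-\iota_+M_+(z)\iota_+^*-\iota_-M_-(z)\iota_-^*,\\
 \Gamma_\pm(z)u&:=U^\pm_{\pm N}(z)^{-1}u_{\pm N},\qquad
 \Gamma(z)u:=(\Gamma_+(z)u,\Gamma_-(z)u),\qquad u\in\HH_N,\\
 \Psi(z)v&:=\{U_n^-(z)v\}_{|n|\le N},\qquad v\in H.
\end{align*}
We write $F_0:=F(1)$. The symbols $\Gamma,\Gamma_\pm,\Psi,\W,\Theta$ without
argument denote the values at $z=1$. We have $F(z)^*=F(\bar z)$, and
\eqref{eq:imM} yields
\begin{equation}\label{eq:imF}
 F(z)-F(z)^*=(\bar z-z)\,\Gamma(z)^*\Gamma(z),\qquad z\in\T.
\end{equation}
By Lemma~\ref{lem:weyl}, the function
$G(z):=z^{-1}-1+\sum_\pm\iota_\pm g_\pm(z)\iota_\pm^*$ satisfies
\begin{equation}\label{eq:FG}
 F(z)=F_0+(1-z)G(z),\qquad zG\in\WA_+,\qquad G(1)=\Gamma^*\Gamma.
\end{equation}

\begin{lemma}\label{lem:factor}
Fix $0<|z|\le1$. Then
\begin{equation}\label{eq:FPsi}
 F(z)\Psi(z)=\Gamma_+(\bar z)^*\W(z).
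\end{equation}
Every $u\in\HH_N$ is uniquely of the form $u=\Psi(z)v+w$ with $w_{-N}=0$, and
\begin{align}
 \|F(z)u\|&\asymp\|\W(z)v\|+\|w\|,\label{eq:equiv}\\
 \|u\|&\le C\big(\|F(z)u\|+\|\Gamma(z)u\|\big).\label{eq:uc}
\end{align}
Moreover, $F(z)$ is invertible if and only if $\W(z)$ is, and $F(z)$ has closed
range if and only if $\W(z)$ has.
\end{lemma}

\begin{proof}
Since $U^-(z)$ is a solution, all components of $F(z)\Psi(z)$ vanish except the
one at $N$, which equals
\[
 A_NU^-_{N+1}(z)-M_+(\bar z)^*U_N^-(z)=(U_N^+(\bar z)^*)^{-1}\W(z).
\]
This is \eqref{eq:FPsi}. The decomposition of $u$ holds with $v=\Gamma_-(z)u$.
On $\{w:w_{-N}=0\}$ the map $w\mapsto\{(F(z)w)_n\}_{-N\le n<N}$ is triangular
with invertible diagonal entries $-A_n$, so it is an isomorphism onto $H^{2N}$.
Hence $(y,w)\mapsto\Gamma_+(\bar z)^*y+F(z)w$ is an isomorphism onto $\HH_N$.
It sends $(\W(z)v,w)$ to $F(z)u$. Thus $F(z)$ equals $\W(z)\oplus I$ up to
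invertible factors on both sides, and the remaining assertions follow.
\end{proof}

With $L:=\Gamma_+\Psi=U_N^+(1)^{-1}U_N^-(1)$, formula \eqref{eq:FPsi} gives
$\Psi^*F_0\Psi=L^*\W$. As $F_0$ is self-adjoint, we obtain
\begin{equation}\label{eq:ThetaF}
 \Theta=-\W^*L=-L^*\W=-\Psi^*F_0\Psi .
\end{equation}

\subsection{The threshold operator}
By \eqref{eq:uc} there is $\delta>0$ with
$2\delta\|u\|\le\|F_0u\|+\|\Gamma u\|$ for all $u\in\HH_N$. Let
\[
 P:=\mathbf 1_{[-\delta,\delta]}(F_0),\qquad Q:=I-P.
\]
Then $\|\Gamma u\|\ge\delta\|u\|$ on $\range P$. Hence
$\mathcal K:=\Gamma(\range P)$ is a closed, possibly trivial, subspace of
$H\oplus H$, and $\Gamma:\range P\to\mathcal K$ has a bounded inverse $V$. When
convenient we view $V$ as a map into $\HH_N$.

\begin{definition}
The \emph{threshold operator} is the bounded self-adjoint operator
$\Lambda:=-V^*F_0V$ on $\mathcal K$.
\end{definition}

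\begin{lemma}\label{lem:kernel}
Bounded solutions of $\tau u=2u$ converge at $\pm\infty$, and
$\mathcal N(1)=\ker\Lambda$. The operator $\Lambda$ has closed range if and
only if $\W$ has.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zero} a bounded solution has the form $U^+(1)x=U^-(1)v$, and
then $\W v=0$ by \eqref{eq:wr}. Conversely, $\W v=0$ implies
$U^-(1)v=U^+(1)x$ for some $x$, and this solution is bounded. Its limits are
$(x,v)=\Gamma\Psi v$. By \eqref{eq:equiv}, $\Psi\ker\W=\ker F_0$, so
$\mathcal N(1)=\Gamma\ker F_0=\ker\Lambda$. Finally, $F_0$ is invertible on
$\range Q$ and agrees with $\Lambda$ on $\range P$ up to invertible factors.
Now apply Lemma~\ref{lem:factor}.
\end{proof}

Write $z=e^{-\kappa}$ with $\re\kappa\ge0$ and $|\kappa|$ small. By \eqref{eq:FG},
\begin{equation}\label{eq:lin}
 F(e^{-\kappa})=F_0+\kappa\,\Gamma^*\Gamma+o(\kappa).
\end{equation}
Denote by $F_{PP},F_{PQ},F_{QP},F_{QQ}$ the blocks of $F(e^{-\kappa})$ with
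respect to $P$ and $Q$. The off-diagonal blocks are $O(\kappa)$, and
$F_{QQ}^{-1}=O(1)$. As is usual at thresholds \cite{JN,BFGS,SSVW}, we pass to
the Schur complement. Our projection $P$, however, belongs to a whole spectral
interval and not to the kernel alone. Since $V^*\Gamma^*\Gamma V=I$,
\begin{equation}\label{eq:Xi}
 \Xi(\kappa):=V^*\big(F_{PP}-F_{PQ}F_{QQ}^{-1}F_{QP}\big)V
 =\kappa-\Lambda+\rho(\kappa),\qquad\rho(\kappa)=o(\kappa).
\end{equation}
The function $\rho$ is holomorphic for $\re\kappa>0$ and self-adjoint for
$\kappa>0$. The operator $F(e^{-\kappa})$ is invertible if and only if
$\Xi(\kappa)$ is, and in that case
\begin{equation}\label{eq:schur}
 F(e^{-\kappa})^{-1}=(P-F_{QQ}^{-1}F_{QP})\,V\Xi(\kappa)^{-1}V^*\,
 (P-F_{PQ}F_{QQ}^{-1}Q)+F_{QQ}^{-1}Q.
\end{equation}

\begin{proposition}\label{prop:model}
As $\theta\to0$ in $\mathbb R\setminus\{0\}$,
\[
 -i\theta\,F(e^{i\theta})^{-1}=V\,\theta(\theta-i\Lambda)^{-1}V^*+o(1).
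\]
In particular the left hand side stays bounded.
\end{proposition}

\begin{proof}
For $\kappa=-i\theta$, self-adjointness of $\Lambda$ gives
$\|(\kappa-\Lambda)^{-1}\|\le|\kappa|^{-1}$. By \eqref{eq:Xi} and a Neumann
series, $\kappa\Xi(\kappa)^{-1}=\kappa(\kappa-\Lambda)^{-1}+o(1)$. Insert this
into \eqref{eq:schur}.
\end{proof}

\section{Continuity of the scattering matrix}

\subsection{A formula for the scattering matrix}
We rearrange the entries of $\mathtt S$ into
\[
 \Sigma:=\begin{bmatrix}R_+&T_+\\T_-&R_-\end{bmatrix},\qquad\text{so that}\quad
 \mathtt S=\begin{bmatrix}I&0\\0&-I\end{bmatrix}\Sigma
 \begin{bmatrix}0&-I\\I&0\end{bmatrix}.
\]
The constant factors are unitary, so it suffices to prove Theorem~\ref{thm:S}
for $\Sigma$.

\begin{proposition}\label{prop:S}
Let $z\in\T\setminus\{\pm1\}$. Then $F(z)$ and $\W(z)$ are invertible, and
\eqref{eq:S} has exactly one solution. It is given by
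\begin{equation}\label{eq:Sigma}
 \Sigma(z)=(z^{-1}-z)\,\Gamma(z)F(z)^{-1}\Gamma(\bar z)^*-\Omega(z),
\end{equation}
where $\Omega(z):=\diag\big(U^+_N(z)^{-1}U^+_N(\bar z),\,
U^-_{-N}(z)^{-1}U^-_{-N}(\bar z)\big)$. Moreover,
\begin{equation}\label{eq:T}
 T_-(z)=(z^{-1}-z)\W(z)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:imF}, $|\im z|\,\|\Gamma(z)u\|^2\le\|F(z)u\|\,\|u\|$. Together with
\eqref{eq:uc} this shows that $F(z)$ is bounded below. The same holds for
$F(z)^*=F(\bar z)$. So $F(z)$, and with it $\W(z)$, is invertible. If
$U^+(z)x+U^-(z)y=0$, then $\W(z)y=0$ by \eqref{eq:wr}, hence $y=0$ and $x=0$.
This proves uniqueness.

For existence, define $\Sigma$ by \eqref{eq:Sigma}. Given
$h=(h_+,h_-)\in H\oplus H$, let
\[
 u:=(\bar z-z)F(z)^{-1}\Gamma(\bar z)^*h,\qquad (k_+,k_-):=\Sigma(z)h.
\]
Put $\psi_n:=u_n$ for $|n|\le N$ and
\begin{equation}\label{eq:psi}
 \psi_n:=U_n^\pm(\bar z)h_\pm+U_n^\pm(z)k_\pm\qquad\text{for }\pm n\ge N.
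\end{equation}
The two definitions agree at $\pm N$. By \eqref{eq:imM} at $\bar z$,
\[
 A_N\psi_{N+1}=M_+(z)u_N+(\bar z-z)(U_N^+(\bar z)^*)^{-1}h_+,
\]
and similarly at the left end. The restriction of $(\lambda(z)-\tau)\psi$ to
$|n|\le N$ is therefore $F(z)u-(\bar z-z)\Gamma(\bar z)^*h=0$. Thus $\psi$ is a
solution on $\Z$, and both formulas \eqref{eq:psi} hold for all $n$. Taking
$h_+=0$ or $h_-=0$ gives
\begin{equation}\label{eq:scatrel}
 U^\pm(z)T_\pm(z)=U^\mp(\bar z)+U^\mp(z)R_\mp(z),
\end{equation}
which is \eqref{eq:S}. Applying $W(U^+(\bar z)^*,\cdot\,)$ to the relation for
$T_-$ yields \eqref{eq:T}.
\end{proof}

\subsection{The limit at the band edge}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $z_0=1$.

\step{1}{Strong and norm limits}
We have $\Omega(1)=I$ and $e^{-i\theta}-e^{i\theta}=-2i\theta(1+o(1))$, and
$\Gamma V$ is the inclusion of $\mathcal K$ into $H\oplus H$. So
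\eqref{eq:Sigma} and Proposition~\ref{prop:model} give, on
$\mathcal K\oplus\mathcal K^\perp$,
\begin{equation}\label{eq:cayley}
 \Sigma(e^{i\theta})=\frac{\theta+i\Lambda}{\theta-i\Lambda}\oplus(-I)+o(1),
 \qquad\theta\to0 .
\end{equation}
Recall that $\Pi(1)$ projects onto $\ker\Lambda$. Up to $o(1)$, the difference
$\Sigma(e^{i\theta})-(2\Pi(1)-I)$ therefore equals
$2\theta(\theta-i\Lambda)^{-1}$ on $\mathcal K\ominus\ker\Lambda$ and vanishes
on the orthogonal complement. By the spectral theorem this operator tends to
zero strongly, which proves (1). Its norm is
\[
 \frac{2|\theta|}{\sqrt{\theta^2+d^2}},\qquad
 d:=\dist\big(0,\sigma(\Lambda)\setminus\{0\}\big)\in[0,\infty].
\]
Since $d>0$ exactly when $\Lambda$ has closed range, (2) follows from
Lemma~\ref{lem:kernel}.

\step{2}{Summability of the Fourier coefficients}
Elements of $\WA$ are norm continuous, so the condition in (3) is necessary by
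(2). For sufficiency, a smooth partition of unity reduces us to showing that
$\Sigma$ is locally in $\WA$ at every point. The functions $\Gamma(z)$,
$\Gamma(\bar z)^*$, $\Omega(z)$ and $F(z)$ lie in $\WA$. At points other than
$\pm1$ the claim thus follows from \eqref{eq:Sigma} and Lemma~\ref{lem:wiener},
with no assumption on the Wronskians.

Suppose that $\W$, and hence $F_0$, has closed range. Let $P_0$ be the orthogonal
projection onto $\ker F_0$ and $Z(z):=P_0+(1-z)(I-P_0)$. By \eqref{eq:FG},
\[
 F(z)Z(z)=(1-z)E(z),\qquad E:=F_0+GZ\in\WA .
\]
The operator $E(1)=F_0+\Gamma^*\Gamma P_0$ is triangular with respect to
$\ker F_0\oplus(\ker F_0)^\perp$. Its diagonal entries are
$P_0\Gamma^*\Gamma P_0\ge\delta^2$ and the restriction of $F_0$, and both are
invertible. By Lemma~\ref{lem:wiener}, $(1-z)F^{-1}=ZE^{-1}$ is locally in $\WA$
at $1$, and so is $\Sigma$. The point $-1$ follows by Remark~\ref{rem:sym}.
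\end{proof}

\begin{example}\label{ex:sparse}
Let $H=\mathbb C$, $A_n\equiv1$, $B_{n_j}=-1/n_j$ for a sequence
$1=n_1<n_2<\dots$, and $B_n=0$ otherwise. Let $R^{(j)}$ be the coefficient $R_+$
for the potential truncated to $n_1,\dots,n_j$. For this potential $U^-(1)$ is
convex and not constant, so $\mathcal N(1)=\{0\}$ and $R^{(j)}(z)\to-1$ as
$z\to1$ by Theorem~\ref{thm:S}. We may thus choose inductively
$n_j\ge2^jn_{j-1}$ with
\[
 |R^{(j-1)}(e^{i\theta})+1|\le1/j\qquad\text{for }0<\theta\le\pi/n_j.
\]
The full potential has finite moments of all orders $k<1$. For
$z\in\T\setminus\{\pm1\}$ we have $U^-_n(z)=\alpha z^{-n}+\beta z^n$ between
consecutive sites, and crossing $n_j$ multiplies $(\alpha,\beta)^T$ by
\[
 I+\gamma_j\begin{bmatrix}1&z^{2n_j}\\-z^{-2n_j}&-1\end{bmatrix},
 \qquad\gamma_j:=\frac{B_{n_j}}{z-z^{-1}} .
\]
After $j$ crossings $\beta/\alpha=R^{(j)}(z)$, and $R_+(z)=\lim_jR^{(j)}(z)$.
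At $z=e^{i\pi/n_j}$ and at $z=e^{i\pi/(2n_j)}$ the later sites are negligible,
since $\sum_{l>j}|\gamma_l|=O(2^{-j})$. At the first point $z^{2n_j}=1$ and
$\gamma_j=O(1)$. At the second, $z^{2n_j}=-1$ and $\gamma_j\to i/\pi$. Hence
\[
 R_+(e^{i\pi/n_j})\to-1,\qquad R_+(e^{i\pi/(2n_j)})\to\frac{2i-\pi}{2i+\pi}\ne-1,
\]
and $\mathtt S$ has no limit at $z=1$.
\end{example}

\section{Accumulation of the spectrum}

Two bounded self-adjoint operators $X$, $X'$ are \emph{congruent} if $X'=Z^*XZ$
with $Z$ invertible. Congruence preserves invertibility. It also preserves the
\emph{negative index}, that is, the maximal dimension of a subspace on which the
quadratic form is negative definite.

\subsection{The general case}

\begin{lemma}\label{lem:congr}
For $\kappa>0$, the operator $2\cosh\kappa-\J$ is congruent to the orthogonal
sum of $F(e^{-\kappa})$ and a positive invertible operator.
\end{lemma}

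\begin{proof}
Let $\HH_{\rm out}:=\HH\ominus\HH_N$. For $w\in\HH_{\rm out}$ put
$e(w):=\sum_n\|w_{n+1}-w_n\|^2=\langle(2-\J_0)w,w\rangle$. As $w_0=0$, we have
$\|w_n\|^2\le|n|e(w)$. So \eqref{eq:N} gives
$|\langle(\J-\J_0)w,w\rangle|\le e(w)$, and hence
$\langle(2-\J)w,w\rangle\ge0$.

Let $z=e^{-\kappa}$ and $\lambda=\lambda(z)>2$. Extend $u\in\HH_N$ to
$\tilde u\in\HH$ by $\tilde u_n:=U_n^\pm(z)\Gamma_\pm(z)u$ for $\pm n>N$. Then
$(\lambda-\J)\tilde u=F(z)u\in\HH_N$. The map $(u,w)\mapsto\tilde u+w$ is an
isomorphism from $\HH_N\oplus\HH_{\rm out}$ onto $\HH$, and
\[
 \langle(\lambda-\J)(\tilde u+w),\tilde u+w\rangle
 =\langle F(z)u,u\rangle+\langle(\lambda-\J)w,w\rangle .
\]
The last term is at least $(\lambda-2)\|w\|^2$.
\end{proof}

\begin{proposition}\label{prop:acc}
The set $\sigma(\J)\cap(2,\infty)$ accumulates at $2$ if and only if
$\sigma(\Lambda)\cap(0,\infty)$ accumulates at $0$.
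\end{proposition}

\begin{proof}
By Lemma~\ref{lem:congr}, for small $\kappa>0$ we have
$2\cosh\kappa\in\sigma(\J)$ if and only if $\Xi(\kappa)$ is not invertible. In
that case \eqref{eq:Xi} gives
$\dist(\kappa,\sigma(\Lambda))\le\|\rho(\kappa)\|\le\kappa/2$. This proves the
``only if'' part.

Conversely, let $\mu\in\sigma(\Lambda)$ be small and positive. It suffices to
show that $\Xi$ is not invertible at some point of $[\mu/2,3\mu/2]$. Assume the
contrary. Cauchy's estimate on the disc of radius $\kappa/2$ about $\kappa>0$
gives $\rho'(\kappa)=o(1)$, so $\Xi'\ge\frac12$ on our interval. For a unit
vector $x$, the real function $y(\kappa):=\langle\Xi(\kappa)^{-1}x,x\rangle$
then satisfies
\[
 y'=-\langle\Xi'\,\Xi^{-1}x,\Xi^{-1}x\rangle\le-\tfrac12y^2 .
\]
Thus $y$ is non-increasing, and $(1/y)'\ge\frac12$ wherever $y\ne0$. If
$y(\mu)>0$ we integrate this inequality over $[\mu/2,\mu]$, and if $y(\mu)<0$
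over $[\mu,3\mu/2]$. In either case $y$ keeps its sign there, and we get
$|y(\mu)|\le4/\mu$. As $\Xi(\mu)$ is self-adjoint,
$\|\Xi(\mu)^{-1}\|\le4/\mu$. Since $\|\rho(\mu)\|<\mu/4$, the operator
$\mu-\Lambda=\Xi(\mu)-\rho(\mu)$ is invertible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Let $z_0=1$. By Proposition~\ref{prop:acc} and the spectral theorem, (a) holds if
and only if $\Lambda\le c\Lambda^2$ for some $c>0$. As
$\|\Lambda x\|\asymp\|F_0Vx\|$, this means that for some $c>0$
\begin{equation}\label{eq:gap}
 -\langle F_0u,u\rangle\le c\|F_0u\|^2
\end{equation}
for all $u\in\range P$. On $\range Q$ the inequality always holds with
$c=1/\delta$. So (a) is equivalent to \eqref{eq:gap} on all of $\HH_N$. Write
$u=\Psi v+w$ as in Lemma~\ref{lem:factor}. By \eqref{eq:FPsi} and
\eqref{eq:ThetaF},
\[
 -\langle F_0u,u\rangle=\langle\Theta v,v\rangle
 -2\re\langle\W v,\Gamma_+w\rangle-\langle F_0w,w\rangle .
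\]
In view of \eqref{eq:equiv}, (b) implies \eqref{eq:gap}, and \eqref{eq:gap} with
$w=0$ implies (b).

Finally, $\Theta$ is self-adjoint and vanishes on $\ker\W$, so
$\langle\Theta v,v\rangle\le\|\Theta\|\dist(v,\ker\W)^2$. If $\W$ has closed
range, the right hand side is at most $c\|\W v\|^2$.
\end{proof}

\subsection{The compact case}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $z_0=1$. By Proposition~\ref{prop:jost} the operators $L-I$, $M_\pm(1)-I$,
$\W$ and $\Theta$ are compact. Set
\[
 \nu_\J(\kappa):=\#\{j:\lambda_j>2\cosh\kappa\},\qquad
 \nu_\Theta(s):=\#\{j:\mu_j>s\}.
\]
We shall find $j_0$ such that, for every $\varepsilon\in(0,1)$ and all
sufficiently small $\kappa>0$,
\begin{equation}\label{eq:count}
 j_0+\nu_\Theta((2+\varepsilon)\kappa)\le\nu_\J(\kappa)
 \le j_0+\nu_\Theta((2-\varepsilon)\kappa).
\end{equation}

\step{1}{A splitting of $F_0$}
If $Lv=0$ and $\W v=0$, then $U^-(1)v=U^+(1)Lv=0$ by Lemma~\ref{lem:zero}, so
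$v=0$. By \eqref{eq:ThetaF}, $\W$ therefore maps $\ker L$ injectively into
$\ker L^*$. It maps onto $\ker L^*$, because $L$ is Fredholm of index zero.
Define
\[
 H_1:=\{v\in H:\W v\perp\ker L^*\},\qquad
 \mathcal Y:=\{y\in\HH_N:\Gamma_+y\in\ker L^*\}.
\]
Then $H$ is the direct sum of $\ker L$ and $H_1$, so $L$ maps $H_1$ bijectively
onto $(\ker L^*)^\perp$. Since $\Gamma_+\Psi=L$, the map
$(v,y)\mapsto\Psi v+y$ is an isomorphism from $H_1\oplus\mathcal Y$ onto
$\HH_N$. By \eqref{eq:FPsi},
\begin{equation}\label{eq:orth}
 \langle F_0\Psi v,y\rangle=\langle\W v,\Gamma_+y\rangle=0,
 \qquad v\in H_1,\ y\in\mathcal Y.
\end{equation}

Let $F_{\mathcal Y}$ be the compression of $F_0$ to $\mathcal Y$. If
$F_{\mathcal Y}y=0$, then $F_0y=0$ by \eqref{eq:orth}. Hence
$y\in\Psi\ker\W\subset\Psi H_1$, and so $y=0$. The map $y\mapsto y_N$ has finite
rank on $\mathcal Y$. Thus $F_{\mathcal Y}$ is a compact perturbation of the
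operator of the coercive form
\[
 \sum_{n=-N}^{N-1}\|y_{n+1}-y_n\|^2+\|y_N\|^2 .
\]
Being injective, $F_{\mathcal Y}$ is invertible. Its negative index is finite,
and we call it $j_0$.

\step{2}{Reduction to $H_1$}
Let $D:=\Psi^*\Gamma^*\Gamma\Psi=I+L^*L$. Then $D\ge I$ and $D-2I$ is compact.
We write the form of $F(e^{-\kappa})$ in the coordinates $(v,y)$. By
\eqref{eq:lin} and \eqref{eq:orth}, the off-diagonal blocks are $O(\kappa)$. For
small $\kappa$ the block $F_{\mathcal Y}+O(\kappa)$ is invertible with negative
index $j_0$. Its Schur complement has the form
\[
 -\langle\Theta v,v\rangle+\kappa\langle Dv,v\rangle+o(\kappa)\|v\|^2,
 \qquad v\in H_1.
\]
Let $\nu_1(s)$ be the negative index of the form $\langle(sD-\Theta)v,v\rangle$
on $H_1$. By Lemma~\ref{lem:congr}, $\nu_\J(\kappa)$ is the negative index of
$F(e^{-\kappa})$. So for small $\kappa$
\begin{equation}\label{eq:count1}
 j_0+\nu_1((1+\varepsilon)\kappa)\le\nu_\J(\kappa)
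 \le j_0+\nu_1((1-\varepsilon)\kappa).
\end{equation}

\step{3}{Replacing $D$ by $2I$}
This step is a variant of the classical stability of eigenvalue asymptotics
under weak perturbations, cf.\ \cite[Chapter V]{GK}. Let
$H_2:=(\ker\Theta)^\perp$. For compact $K$ there is $C=C(K,\varepsilon)$ with
\begin{equation}\label{eq:ehrling}
 |\langle Kx,x\rangle|\le\varepsilon\|x\|^2+C\|\Theta x\|^2,\qquad x\in H_2.
\end{equation}
Indeed, $E_r:=\mathbf 1_{(0,r)}(|\Theta|)$ tends strongly to zero as $r\to0$, so
$\|KE_r\|\to0$, while
$\|Kx\|\le\|KE_r\|\,\|x\|+r^{-1}\|K\|\,\|\Theta x\|$.

Let $v\in H_1$, and let $x$ be its orthogonal projection onto $H_2$. Then
$\langle\Theta v,v\rangle=\langle\Theta x,x\rangle$. Expanding
$\|D^{1/2}v-2D^{-1/2}x\|^2\ge0$ and applying \eqref{eq:ehrling} to
$K=2I-4D^{-1}$, we get
\[
 \langle Dv,v\rangle\ge4\|x\|^2-4\langle D^{-1}x,x\rangle
 \ge(2-\varepsilon)\|x\|^2-C\|\Theta x\|^2 .
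\]
The map $v\mapsto x$ is injective on any subspace where $sD-\Theta$ is negative
definite. Hence $\nu_1(s)$ is at most the number of eigenvalues $\mu$ of
$\Theta$ with $\mu(1+Cs\mu)>(2-\varepsilon)s$.

For the opposite bound let $\pi$ be the projection onto $H_1$ along
$\ker L\subset\ker\Theta$. It is injective on $H_2$, it preserves the form of
$\Theta$, and $\pi^*D\pi-2I$ is compact. By \eqref{eq:ehrling},
\[
 \langle D\pi x,\pi x\rangle\le(2+\varepsilon)\|x\|^2+C\|\Theta x\|^2,
 \qquad x\in H_2 .
\]
Hence $\nu_1(s)$ is at least the number of eigenvalues with
$\mu(1-Cs\mu)>(2+\varepsilon)s$. As soon as $Cs\|\Theta\|\le\varepsilon$, the
two bounds give
\[
 \nu_\Theta\Big(\frac{2+\varepsilon}{1-\varepsilon}\,s\Big)\le\nu_1(s)
 \le\nu_\Theta\Big(\frac{2-\varepsilon}{1+\varepsilon}\,s\Big).
\]
Since $\varepsilon$ is arbitrary, this and \eqref{eq:count1} prove \eqref{eq:count}.

\step{4}{Conclusion}
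Letting $\kappa\to0$ in \eqref{eq:count}, we see that the number of the
$\lambda_j$ is $j_0$ plus the number of the $\mu_j$. If both are infinite, write
$\lambda_j=2\cosh\kappa_j$ with $\kappa_j>0$. For large $j$, \eqref{eq:count}
yields
\[
 \frac{\mu_j}{2+\varepsilon}\le\kappa_{j+j_0}\le\frac{\mu_j}{2-\varepsilon}.
\]
The asymptotic formula follows from $\lambda_j-2=\kappa_j^2(1+o(1))$. The last
assertion follows from $\mu_j\le\|L\|s_j$.
\end{proof}

In the next two examples $K$ is compact, of infinite rank, and
$0\le K\le\frac12$. Coefficients that are not mentioned are those of $\J_0$.

\begin{example}
Let $B_0=K$. Then $\W(z)=z^{-1}-z-K$ and $\Theta(1)=K-NK^2$. If $k_j$ are the
positive eigenvalues of $K$, then $\lambda_j=(4+k_j^2)^{1/2}$, in agreement with
Theorem~\ref{thm:asym}. So no moment condition alone excludes accumulation.
\end{example}

\begin{example}\label{ex:bond}
Let $A_0=I-K$. Then $\|\J\|\le2$, so there is no spectrum outside $[-2,2]$. On
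the other hand $\W(z)=z^{-1}A_0^{-1}-zA_0$. Both $\W(1)$ and $\W(-1)$ are
compact of infinite rank, and their ranges are not closed. By
Theorem~\ref{thm:S}, the scattering matrix of this perturbation of a single bond
has no norm limit at either band edge.
\end{example}

\section{Dispersive decay without conditions at the band edges}

We follow the scheme of \cite{GS,EKT}: the propagator is written as an
oscillatory integral, and the amplitude is expanded in exponentials. The new
point is that near a band edge the coefficients of this expansion are allowed
to be symbols.

\subsection{An expansion at the band edge}
For an operator-valued $C^1$ function $a$ on $\{0<|\theta|\le\eta\}$ define the
submultiplicative norm
\[
 \|a\|_\eta:=\sup\|a(\theta)\|+\sup|\theta|\,\|a'(\theta)\|.
\]

\begin{proposition}\label{prop:symbol}
There are $\eta\in(0,1]$, integers $k_l$ and functions $a_l$, $l\in\mathbb N$,
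with $\sum_l\|a_l\|_\eta<\infty$ and
\[
 (1-e^{i\theta})F(e^{i\theta})^{-1}=\sum_le^{ik_l\theta}a_l(\theta),
 \qquad0<|\theta|\le\eta .
\]
\end{proposition}

\begin{proof}
Let $z=e^{i\theta}$ and $Y:=(1-z)F^{-1}=\big((1-z)^{-1}F_0+G\big)^{-1}$. By
Propositions~\ref{prop:model} and \ref{prop:S} there is $c_0$ with
$\|Y\|\le c_0$ for $0<|\theta|\le1$. Put
\[
 c_1:=2c_0+4c_0(1+2c_0\|G\|_\WA)+1 .
\]
Split $G=p+r$, where $p$ is a partial sum of the Fourier series and
$\|r\|_\WA\le1/(2c_1)$. Then
$Y_p:=\big((1-z)^{-1}F_0+p\big)^{-1}=(Y^{-1}-r)^{-1}$ exists, is smooth in
$\theta\ne0$, and $\|Y_p\|\le2c_0$. Since $(1-z)^{-1}F_0Y_p=I-pY_p$, its
derivative in $\theta$ is
\[
 Y_p'=-\frac{iz}{1-z}\,Y_p(I-pY_p)-Y_p\,p'\,Y_p .
\]
We have $|\theta|\le2|1-z|$ and $\|p(z)\|\le\|G\|_\WA$. Choosing $\eta\le1$ with
$4c_0^2\eta\sup\|p'\|\le1$, we obtain $\|Y_p\|_\eta\le c_1$. Now insert
$r=\sum_kr_kz^k$ into $Y=\sum_{j\ge0}(-Y_pr)^jY_p$. The resulting terms are
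\[
 (-1)^jz^{k_1+\dots+k_j}\,Y_pr_{k_1}Y_p\cdots r_{k_j}Y_p ,
\]
and the norms $\|Y_pr_{k_1}\cdots r_{k_j}Y_p\|_\eta$ add up to at most
$\sum_jc_1^{j+1}\|r\|_\WA^j\le2c_1$.
\end{proof}

For $|t|\ge1$ and $k\in\Z$ let $\phi(\theta):=-2t\cos\theta+k\theta$. Van der
Corput's lemma \cite[Chapter VIII, \S1]{Ste} states that
$|\int_\Delta e^{i\phi}d\theta|\le Cs^{-1/j}$ if $|\phi^{(j)}|\ge s$ on the
interval $\Delta$, where $j\in\{2,3\}$ and $C$ is absolute. Splitting
$[-\pi,\pi]$ at the odd multiples of $\pi/4$, we obtain
\begin{equation}\label{eq:vdc}
 \Big|\int_\Delta e^{i\phi}\,d\theta\Big|\le C|t|^{-1/3}
\end{equation}
for all intervals $\Delta\subset[-\pi,\pi]$, uniformly in $k$.

\begin{lemma}\label{lem:osc}
For $\eta\le1$ we have
$\big\|\int_{-\eta}^\eta e^{i\phi}a\,d\theta\big\|\le C|t|^{-1/2}\|a\|_\eta$ with
an absolute constant $C$.
\end{lemma}

\begin{proof}
On $[-\eta,\eta]$ we have $|\phi''|\ge|t|$. If $\theta_0$ minimizes $|\phi'|$
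there, then $|\phi'(\theta)|\ge|t|\,|\theta-\theta_0|$. Let $h:=|t|^{-1/2}$. The
set where $|\theta|<h$ or $|\theta-\theta_0|<h$ contributes at most
$4h\|a\|_\eta$. Its complement $\Delta'$ consists of at most three intervals, and
on these we integrate by parts. On each of them $1/\phi'$ is monotone and
bounded by $h$ in modulus. So the boundary terms and the term containing
$(1/\phi')'$ are at most $Ch\|a\|_\eta$. By the Cauchy--Schwarz inequality, the
remaining term is at most
\[
 \frac{\|a\|_\eta}{|t|}\int_{\Delta'}\frac{d\theta}{|\theta|\,|\theta-\theta_0|}
 \le\frac{2\|a\|_\eta}{|t|h}=2h\|a\|_\eta .\qedhere
\]
\end{proof}

\subsection{The propagator}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
We write $X_{nm}\in\mathscr B(H)$ for the blocks of an operator $X$ on $\HH$.

\step{1}{The spectral measure}
Let $|z|<1$ be close to a point of $\T\setminus\{\pm1\}$, so that
$\lambda=\lambda(z)$ is not real and $\W(z)$ is invertible. Let $\psi\in\HH$
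solve $((\lambda-\J)\psi)_n=\delta_{nm}x$. By \eqref{eq:green} and decay at
infinity, $W_m(U^-(\bar z)^*,\psi)=0$ and $W_{m+1}(U^+(\bar z)^*,\psi)=0$. For
$n\le m$ the sequence $\psi$ agrees with a solution of $\tau u=\lambda u$, so
the first identity and Lemma~\ref{lem:zero} give $\psi_n=U_n^-(z)v$ there. The
second identity and \eqref{eq:green} give $\W(z)v=U_m^+(\bar z)^*x$. As in the
matrix case \cite{BFGN}, we obtain
\[
 \big((\lambda-\J)^{-1}\big)_{nm}=U_n^-(z)\W(z)^{-1}U_m^+(\bar z)^*,\qquad n\le m.
\]
This extends continuously to $\T\setminus\{\pm1\}$, so $\J$ is purely absolutely
continuous on $(-2,2)$. An eigenvector for the eigenvalue $2$ would equal
$U^+(1)x$ by Lemma~\ref{lem:zero}, and its decay would force $x=0$. By symmetry,
$-2$ is not an eigenvalue either. Since $T_-$ is bounded, Stone's formula and
\eqref{eq:T} give, with $z=e^{i\theta}$,
\begin{equation}\label{eq:prop}
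 \big(e^{-it\J}\mathbf 1_{[-2,2]}(\J)\big)_{nm}
 =\frac1{2\pi}\int_{-\pi}^\pi e^{-2it\cos\theta}\,
 U_n^-(z)T_-(z)U_m^+(\bar z)^*\,d\theta,\quad n\le m.
\end{equation}

\step{2}{Removing the Jost solutions}
We have to bound all blocks by $C|t|^{-1/3}$ for $|t|\ge1$. Taking adjoints and
reflecting, we may assume $|n|\le m$. If $n>0$, we use \eqref{eq:scatrel} to
replace $U_n^-(z)T_-(z)$ by $U_n^+(\bar z)+U_n^+(z)R_+(z)$. After this, the
amplitude in \eqref{eq:prop} contains $U^\pm_j$ only with $\pm j\ge0$. By
Proposition~\ref{prop:jost} these factors are bounded in $\WA$ uniformly in $j$.
We expand them in Fourier series. In view of \eqref{eq:vdc}, it remains to prove
\begin{equation}\label{eq:last}
 \sup_{k\in\Z}\Big\|\int_{-\pi}^\pi e^{-2it\cos\theta+ik\theta}\,
 \Sigma(e^{i\theta})\,d\theta\Big\|\le C|t|^{-1/3}.
\end{equation}

\step{3}{Proof of \eqref{eq:last}}
By \eqref{eq:Sigma}, $\Sigma=E_1\cdot(1-z)F^{-1}\cdot E_2-\Omega$ with
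$E_1,E_2,\Omega\in\WA$. Proposition~\ref{prop:symbol} and Lemma~\ref{lem:osc}
show that the arc $|\theta|\le\eta$ contributes $O(|t|^{-1/2})$, uniformly in
$k$. By Remark~\ref{rem:sym} the same holds for an arc about $z=-1$. At all other
points $\Sigma$ is locally in $\WA$, by Lemma~\ref{lem:wiener}. The rest of $\T$
therefore splits into finitely many arcs, on each of which $\Sigma$ agrees with
an element of $\WA$. By \eqref{eq:vdc} they contribute $O(|t|^{-1/3})$.
\end{proof}

\appendix
\section{Conventions for the scattering matrix}\label{app}

Two labellings of the left Jost solution are in use. In \cite{BFGS,BFNS} the
solution labelled by $z$ behaves like $z^n$ at $-\infty$, whereas in
\cite{EHT,SSVW} and in \eqref{eq:jost} it behaves like $z^{-n}$. The defining
relation in \cite[Section 5]{SSVW} is printed as
\[
 [U^-(z),U^+(z^{-1})]=[U^+(z),U^-(z^{-1})]\,\mathtt S(z).
\]
It has to be read in the first labelling, since in the second it has no solution
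for $\J_0$. Exchanging $U^-(z)$ and $U^-(z^{-1})$ accordingly turns it into
\eqref{eq:S}, for which $\J_0$ has $\mathtt S=I$. Other common conventions
differ from \eqref{eq:S} by constant unitary factors or by $z\mapsto\bar z$.
Neither change affects the existence of the strong limit or parts (2) and (3) of
Theorem~\ref{thm:S}.

\begin{thebibliography}{SSVW25}

\bibitem[BFGS22]{BFGS}
M.~Ballesteros, G.~Franco C\'ordova, G.~Garro, and H.~Schulz-Baldes, \emph{Band
edge limit of the scattering matrix for quasi-one-dimensional discrete
Schr\"odinger operators}, Complex Anal. Oper. Theory \textbf{16} (2022), Paper
No.~23.

\bibitem[BFGN26]{BFGN}
M.~Ballesteros, G.~Franco C\'ordova, J.~Gil, and I.~Naumkin, \emph{On matrix
valued Schr\"odinger operators on the discrete real line: resolvent boundary
values, limiting absorption principle, H\"older regularity and dispersive
estimates}, arXiv:2604.01391.

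\bibitem[BFNS22]{BFNS}
M.~Ballesteros, G.~Franco C\'ordova, I.~Naumkin, and H.~Schulz-Baldes,
\emph{Levinson theorem for discrete Schr\"odinger operators on the line with
matrix potentials having a first moment}, arXiv:2211.05021.

\bibitem[BP42]{BP}
S.~Bochner and R.~S. Phillips, \emph{Absolutely convergent Fourier expansions for
non-commutative normed rings}, Ann. of Math. \textbf{43} (1942), 409--418.

\bibitem[EHT16]{EHT}
I.~Egorova, M.~Holzleitner, and G.~Teschl, \emph{Properties of the scattering
matrix and dispersion estimates for Jacobi operators}, J. Math. Anal. Appl.
\textbf{434} (2016), 956--966.

\bibitem[EKT15]{EKT}
I.~Egorova, E.~Kopylova, and G.~Teschl, \emph{Dispersion estimates for
one-dimensional discrete Schr\"odinger and wave equations}, J. Spectr. Theory
\textbf{5} (2015), 663--696.

\bibitem[GK69]{GK}
I.~C. Gohberg and M.~G. Kre\u{\i}n, \emph{Introduction to the theory of linear
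nonselfadjoint operators}, Transl. Math. Monogr., vol.~18, Amer. Math. Soc., 1969.

\bibitem[GS04]{GS}
M.~Goldberg and W.~Schlag, \emph{Dispersive estimates for Schr\"odinger operators
in dimensions one and three}, Comm. Math. Phys. \textbf{251} (2004), 157--178.

\bibitem[Gus77]{Gus}
G.~Sh. Guseinov, \emph{The scattering problem for an infinite Jacobi matrix}, Izv.
Akad. Nauk Armyan. SSR Ser. Mat. \textbf{12} (1977), 365--379.

\bibitem[JN01]{JN}
A.~Jensen and G.~Nenciu, \emph{A unified approach to resolvent expansions at
thresholds}, Rev. Math. Phys. \textbf{13} (2001), 717--754.

\bibitem[Kla88]{Kla}
M.~Klaus, \emph{Low-energy behaviour of the scattering matrix for the
Schr\"odinger equation on the line}, Inverse Problems \textbf{4} (1988), 505--512.

\bibitem[Rai90]{Rai}
G.~D. Raikov, \emph{Eigenvalue asymptotics for the Schr\"odinger operator with
homogeneous magnetic potential and decreasing electric potential. I}, Comm.
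Partial Differential Equations \textbf{15} (1990), 407--434.

\bibitem[SSVW25]{SSVW}
D.~Sher, L.~Silva, B.~Vertman, and M.~Winklmeier, \emph{Scattering theory for
difference equations with operator coefficients}, arXiv:2501.11194.

\bibitem[Sim76]{Sim}
B.~Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one
and two dimensions}, Ann. Physics \textbf{97} (1976), 279--288.

\bibitem[Ste93]{Ste}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Tes00]{Tes}
G.~Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices},
Math. Surveys Monogr., vol.~72, Amer. Math. Soc., 2000.

\end{thebibliography}

\end{document}
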